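\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sj}{\mathsf j}
\newcommand{\sw}{\mathsf w}
\newcommand{\sH}{\mathsf H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rr}{\mathtt r}

\begin{document}

\title[Conditional scattering via the charge current]{Conditional scattering for the Hartree-type Dirac equation via the charge current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hong and Lee stated that a bounded solution of the Dirac equation with Yukawa nonlinearity on $\R^{1+d}$, $d=2,3$, is global and scatters if a certain $L^4$ norm is finite. We show that the trilinear estimate behind their proof is false. We argue instead from the charge current, without $U^2$, $V^2$ spaces or modulation decompositions. For $d=2$ this proves their theorem in full. For $d=3$ it proves the theorem only under the extra condition that little charge escapes to infinite frequency. That condition is necessary for the conclusion, but we have not been able to remove it. Their theorem on almost Majorana data follows in both dimensions.
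\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
-i\gamma^\mu\partial_\mu\psi+\psi=[V*(\psi^\dagger\gamma^0\psi)]\psi\quad\text{on }\R^{1+d},\quad d=2,3.
\end{equation}
Here $V$ is the Yukawa potential, $\widehat V(\xi)=c_d(b^2+|\xi|^2)^{-1}$ with $b>0$. It is positive and radially decreasing. For $d=3$ the $\gamma^\mu$ are in the standard Dirac representation. For $d=2$ they are $\sigma^3,i\sigma^2,-i\sigma^1$, with $\sigma^j$ the Pauli matrices. Put $\beta=\gamma^0$, $\alpha^j=\gamma^0\gamma^j$ and
\[
D=-i\alpha\cdot\nabla+\beta,\quad \Lambda=(1-\Delta)^{1/2},\quad \Pi_\theta=\tfrac12(\mathbb I+\theta\Lambda^{-1}D),\quad \cL=\partial_t+iD,
\]
where $\theta=\pm$. With $\overline uv=u^\dagger\beta v$ and $W(u,v)=V*(\overline uv)$, equation \eqref{eq} becomes
\[
\cL\psi=iW\beta\psi,\qquad W=W(\psi,\psi).
\]
Throughout, $\sigma=0$ if $d=2$ and $\sigma>0$ if $d=3$. The data lie in $L^{2,\sigma}$, which is $L^2$ in the first case and $(1-\Delta_{\mathbb S^2})^{-\sigma/2}L^2$ in the second.

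Small data scattering in $H^s(\R^3)$, $s>0$, is due to Tesfahun \cite{T} and Yang \cite{Y}, and the spaces $L^{2,\sigma}$ are treated in \cite{CHL0,CL}. Georgiev and Shakarov \cite{GS} obtained global solutions for large data in $H^s(\R^2)$, $s>0$. None of these results is used below.

\subsection{Bounded dispersive norm condition}
Let $\|u\|_{S(I)}=\|\Lambda^{-1/2}u\|_{L^4(I\times\R^d)}$. Following Candy and Herr \cite{CH1}, Cho, Hong and Lee \cite{CHL} use a controlling norm $\mathbf D^{-1/2,\sigma}$. It equals $S$ for $d=2$. For $d=3$ it is $(\sum_NN^{2\sigma}\|H_Nu\|_S^2)^{1/2}$, where $H_N$ localises to spherical harmonics of dyadic degree $N$. In both cases it dominates $S$.

\begin{thm}\label{main}
Let $\psi$ be a maximal $L^{2,\sigma}$-solution of \eqref{eq} on $I^*$ with
\[
\sup_{t\in I^*}\|\psi(t)\|_{L^{2,\sigma}}\le A,\qquad \|\psi\|_{\mathbf D^{-1/2,\sigma}(I^*)}<\infty .
\]
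\begin{enumerate}
\item[(i)] If $d=2$, then $I^*=\R$ and $\psi$ scatters in $L^2$ as $t\to\pm\infty$.
\item[(ii)] If $d=3$, there is $\epsilon_0=\epsilon_0(A,\sigma,b)>0$ with the following property. We have $I^*=\R$ and scattering in $L^{2,\sigma}$ if and only if, at both endpoints $t^*$ of $I^*$,
\begin{equation}\label{tight}
\inf_{K\ge1}\ \liminf_{t\to t^*}\|P_{>K}\psi(t)\|_{L^2}<\epsilon_0 .
\end{equation}
\end{enumerate}
\end{thm}

Part (i) is the whole of \cite[Theorem 1.1]{CHL} for $d=2$. \emph{Part (ii) falls short of that theorem}, which does not assume \eqref{tight}. Condition \eqref{tight} holds, for instance, if $\psi$ is bounded in some $H^s$, $s>0$. We do not know whether it follows from the other hypotheses.

The argument of \cite{CHL} does not settle this question. It rests on \cite[Proposition 2.2]{CHL}, which bounds the trilinear Duhamel term by $\prod_{j=1}^3\|u_j\|_{\mathbf D^{-1/2,\sigma}}^\eta\|u_j\|_F^{1-\eta}$ and is used with $\eta>0$. The $V^2$-based norm $F$ controls $L^\infty_tL^2_x$, and on free solutions it is bounded by the $L^{2,\sigma}$ norm of the data. That estimate fails for every $\eta>0$ in both dimensions.

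\begin{prop}\label{counter}
For large $\lambda$ there are free solutions $u_\pm$, bounded in $L^{2,\sigma}$ uniformly in $\lambda$, such that
\[
\|u_\pm\|_{\mathbf D^{-1/2,\sigma}([0,1])}\lesssim\lambda^{-1/4},\qquad
\Big\|\int_0^1e^{itD}\Pi_+[W(u_-,u_+)\beta u_-]\,dt\Big\|_{L^2}\gtrsim1 .
\]
\end{prop}

These two waves have the same spatial frequency and opposite velocities. Their product oscillates rapidly in time, but neither factor has high modulation, and the instantaneous potential gains nothing from the oscillation.

Our proof has two cases, according to whether two waves are opposed in this way. Pairs that are not opposed are handled by the $L^4$ Strichartz estimate and one algebraic identity, a form of the null structure in \cite{DFS}. Opposed waves pass through each other, and a one-dimensional interaction functional bounds their product. Opposed interactions are not small, so part (i) also needs an a priori bound for them. This is the longest step, and it has no counterpart in \cite{CHL}.

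The interaction functional goes back to Glimm and Bony, and Zhang \cite{Z} used it for Dirac equations on the line. In higher dimensions it is related to the bilinear virial identities of \cite{PV,IT} and to the div-curl lemma of Wang and Zhou. Closest to our use is Li \cite{Li}, who applies that lemma to planar integrals of the free Dirac current and obtains bilinear estimates with constants that grow in time in the massive case. The a priori bound combines an exponential weight, in the spirit of Alinhac's ghost weight \cite{Al}, with Kato's factorisation method \cite{K}.

\subsection{Majorana condition}
The same estimates give \cite[Theorem 1.2]{CHL} in full. The idea of its proof is due to Candy and Herr \cite{CH2}.

\begin{thm}\label{maj}
Let $|z|=1$ and $A>0$. There is $\mathtt a>0$ such that, if $\|\psi_0\|_{L^{2,\sigma}}\le A$ and $\|\psi_0+z\gamma^2\psi_0^*\|_{L^{2,\sigma}}\le\mathtt a$, then the solution with datum $\psi_0$ is global and scatters in $L^{2,\sigma}$.
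\end{thm}

\subsection*{Organisation}
Section \ref{s2} deduces Theorem \ref{main} from Propositions \ref{est} and \ref{apriori}. Section \ref{s3} constructs the function spaces. Propositions \ref{est} and \ref{counter} are proved in Section \ref{s4}, Proposition \ref{apriori} in Section \ref{s5}, and Theorem \ref{maj} in Section \ref{s6}.

\subsection*{Notations}
Constants may depend on $b$ and $\sigma$. We write $u_\theta=\Pi_\theta u$, and $P_\mu$ ($\mu\ge1$), $P_{\le K}$, $P_{>K}$ are smooth radial Littlewood--Paley multipliers. Besides textbook harmonic analysis we use only the Klein--Gordon decay estimate (see \cite{GPW})
\begin{equation}\label{disp}
\|e^{it\Lambda}P_{\le\lambda}\|_{L^1\to L^\infty}\lesssim\lambda^2|t|^{-1},\qquad \lambda\ge1,\ d=2,3 .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s2}

Section \ref{s3} defines a Banach space $X\subset C(\R;L^2)$ and a norm $\cN$ for forcing terms. Both are invariant under translations and rotations. To define $X(I)$ and $\cN(I)$ for a compact interval $I$, extend spinors as free solutions and forcing terms by zero. Put
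\[
Y(I)=L^2(I;H^1),\qquad \|v\|_{Z(I)}=\sup_{\|u\|_{X(I)}\le1}\|W(u,v)\|_{Y(I)} .
\]
For $B=X,\cN,Y$ let $B^0=B$. If $d=3$, let $\|u\|_{B^\sigma}^2=\sum_NN^{2\sigma}\|\sH_Nu\|_B^2$, with $\sH_N$ the angular cutoffs of Section \ref{sphere}.

\begin{prop}\label{est}
Let $s\in\{0,\sigma\}$. Uniformly in the compact interval $I\ni t_0$,
\begin{gather}
\|u\|_{L^\infty L^{2,s}}\lesssim\|u\|_{X^s}\approx\|u(t_0)\|_{L^{2,s}}+\|\cL u\|_{\cN^s},\label{e1}\\
\|U\beta v\|_{\cN^s}\lesssim\min\{\|U\|_{Y^s}\|v\|_{X^\sigma},\ \|U\|_{Y^\sigma}\|v\|_{X^s}\},\label{e2}\\
\|W(u,v)\|_{Y^\sigma}\lesssim\|u\|_{X^\sigma}\|v\|_Z+\|u\|_Z\|v\|_{X^\sigma},\label{e3}\\
\|v\|_Z\lesssim\|v\|_X^{1/2}\|v\|_{X^\sigma}^{1/2},\qquad \|P_{\le K}v\|_Z\lesssim_K\|v\|_S.\label{e4}
\end{gather}
\end{prop}

\subsection{Local theory}
As in \cite{CHL}, a \emph{solution} is a function in $C(I;L^{2,\sigma})$ which, locally in time, is a uniform limit in $L^{2,\sigma}$ of classical solutions in $C^2H^{10}$. It is \emph{maximal} if it cannot be continued.

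\begin{prop}\label{lwp}
For each $f\in L^{2,\sigma}$ there is $T>0$ such that all data near $f$ have a unique solution on $[-T,T]$. The solution map is Lipschitz into $X^\sigma([-T,T])$.
\end{prop}

\begin{proof}
Let $A=1+\|f\|_{L^{2,\sigma}}$ and $\epsilon=c/A$ with $c$ small. Choose $f_0$ within $c\epsilon$ of $f$, with bounded frequency and bounded angular frequency. The function $u_0=e^{-itD}f_0$ is bounded, so for small $T$
\[
\|W(u,u_0)\|_{Y^s}\le C(f_0)T^{1/2}\|u\|_{X^s}\le\epsilon^2A^{-1}\|u\|_{X^s}.
\]
On the ball $\|\psi-u_0\|_{X^\sigma}\le\epsilon$, \eqref{e3} and \eqref{e4} then give $\|W(u,\psi)\|_{Y^s}\lesssim\epsilon\|u\|_{X^s}$ and $\|W(\psi,\psi)\|_{Y^\sigma}\lesssim\epsilon^2$. By \eqref{e1} and \eqref{e2}, the Duhamel term has norm $O(c\epsilon)$ and Lipschitz constant $O(c)$. Hence there is a fixed point for all data within $c\epsilon$ of $f$.

Let $\psi^h$ be a spatial translate of a fixed point $\psi$, and $v=\psi^h-\psi$. Then
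\[
\cL v=iW(\psi^h,\psi^h)\beta v+i[W(\psi^h,v)+W(v,\psi)]\beta\psi .
\]
Translation invariance and the bounds with $s=0$ give $\|v\|_X\lesssim\|v(0)\|_2$, so $H^1$ regularity persists. Since $V\in L^{3/2}\cap L^2$, the nonlinearity is locally Lipschitz on $H^m$, $m\ge1$, with norm $\lesssim\|\psi\|_{H^1}^2\|\psi\|_{H^m}$. Thus $H^1$ solutions are unique, and smooth data give classical solutions on $[-T,T]$. It follows that fixed points are solutions. Conversely, the classical approximants of any solution are fixed points, hence so is their limit.
\end{proof}

In particular, every solution lies in $X^\sigma(I)$ for compact $I$.

\subsection{Conditional regularity}

\begin{lem}\label{crit}
There is $c_0>0$ such that, if $\|W\|_{Y^\sigma(I)}\le c_0$, every $u\in X^\sigma(I)$ with $\cL u=iW\beta u$ satisfies $\|u\|_{X^\sigma(I)}\lesssim\|u(t_0)\|_{L^{2,\sigma}}$. If $\psi$ is maximal on $[t_0,t^*)$ and $W\in Y^\sigma([t_0,t^*))$, then $t^*=\infty$ and $\psi$ scatters.
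\end{lem}

\begin{proof}
The first claim follows from \eqref{e1} and \eqref{e2}. For the second, the first claim bounds $\psi$ in $X^\sigma$ near $t^*$. So the increment of $e^{itD}\psi(t)$ over $[t,t']$ is $O(\|W\|_{Y^\sigma([t,t'])})$ in $L^{2,\sigma}$, and $e^{itD}\psi(t)$ converges as $t\to t^*$. If $t^*$ were finite, Proposition \ref{lwp} would continue $\psi$.
\end{proof}

\begin{prop}\label{apriori}
Let $d=2$. For every $A$ there is $C_A$ with the following property. For every $L$ there is $\epsilon>0$ such that any solution on a compact interval $I$ with
\[
\|\psi\|_{L^\infty L^2}\le A,\qquad\|W\|_{Y(I)}\le L,\qquad\|\psi\|_{S(I)}\le\epsilon
\]
satisfies $\|W\|_{Y(I)}\le C_A$.
\end{prop}

\subsection{Proof of global well-posedness and scattering}
We treat the right endpoint $t^*$; the left one is handled in the same way.

(i) Take $L=2C_A$, and $t_0$ so close to $t^*$ that $\|\psi\|_{S([t_0,t^*))}\le\epsilon$. The continuous function $t\mapsto\|W\|_{Y([t_0,t])}$ starts at $0$ and avoids $(C_A,2C_A]$. It is therefore bounded, and Lemma \ref{crit} applies.

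(ii) If $\psi$ scatters, the left side of \eqref{tight} is zero. Conversely, assume \eqref{tight} and let constants depend on $A$. By \eqref{e4} we can choose $K$, and then $t_0$, so that $h=P_{>K}\psi$ satisfies
\[
\|h(t_0)\|_2\le\epsilon_0,\qquad\|\psi-h\|_{Z([t_0,t])}\le\epsilon_0\quad(t_0<t<t^*).
\]
Consider $I=[t_0,t]$ with $\|W\|_{Y^\sigma(I)}\le c_0$, and put $y=\|W\|_{Y(I)}$. Then $\|\psi\|_{X^\sigma}\lesssim1$. By \eqref{e1}, \eqref{e2} and \eqref{e4},
\[
\|h\|_X\lesssim\epsilon_0+y,\qquad \|h\|_Z\lesssim(\epsilon_0+y)^{1/2}.
\]
Writing $W=W(\psi,\psi-h)+W(\psi-h,h)+W(h,h)$, we get $y\lesssim\epsilon_0+(\epsilon_0+y)^{3/2}$. For small $\epsilon_0$, continuity in $t$ gives $y\lesssim\epsilon_0$. Now \eqref{e3} yields $\|W\|_{Y^\sigma(I)}\lesssim\epsilon_0^{1/2}$, which is less than $c_0/2$. By continuity this holds for all $t<t^*$, and Lemma \ref{crit} applies. \qed

\section{Preliminaries for Proposition \ref{est}}\label{s3}

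\subsection{Multipliers}
Fix $\lambda_0=2^{10}$ and $\rr=10^{-3}$. Let $\lambda\ge\lambda_0$ be dyadic and $e$ a unit vector. We call $Q=m(-i\nabla)\Pi_\theta$ \emph{admissible}, with sign $\theta$, frequency $\lambda_Q=\lambda$ and direction $e_Q=e$, if $m$ is scalar, $|\nabla^km|\le\lambda^{-k}$ for $0\le k\le10$, and
\[
\operatorname{supp}m\subset\{\lambda/2\le|\xi|\le2\lambda,\ |\theta\xi/|\xi|-e|\le\rr\}.
\]
For $\lambda=\lambda_0$ the support condition is $|\xi|\le2\lambda_0$ instead, and there is no direction. Two such multipliers are \emph{opposed} if
\[
\lambda,\lambda'>\lambda_0,\qquad\theta'=-\theta,\qquad 1/8\le\lambda/\lambda'\le8,\qquad|e+e'|\le3\rr .
\]
Smooth dyadic and angular cutoffs give a partition $\mathbb I=\sum_{Q\in\cP}Q$ with $O(1)$ terms of each frequency, where $Q=Q_0^2$ and $Q_0$ is self-adjoint. Up to a constant factor, $Q$, $Q_0$ and the multipliers obtained by differentiating $m$ along a rotation are admissible. By Littlewood--Paley theory,
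\[
\|v\|_S\approx\Big\|\Big(\sum_{Q\in\cP}\lambda_Q^{-1}|Qv|^2\Big)^{1/2}\Big\|_{L^4_{t,x}} .
\]

\subsection{Analysis on the sphere}\label{sphere}
For $d=3$, the group $SU(2)$ acts on scalars by rotation and on spinors by rotation with spin. The action commutes with $D$, $\beta$ and $V*$. Let $J$ be its generator, with $J^2=j(j+1)$, and let $\sH_N$ be smooth dyadic cutoffs in the \emph{angular frequency} $j$. Since $J^2$ commutes with $\Delta_{\mathbb S^2}$ and $j$ differs from the harmonic degree by at most $1/2$, we have $\|f\|^2_{L^{2,\sigma}}\approx\sum_NN^{2\sigma}\|\sH_Nf\|_2^2$.

The operators $\sH_N$, $\sH_{\le N}$ and $N^{-1}J\sH_{\le N}$ average the group action against Littlewood--Paley kernels on $SU(2)=\mathbb S^3$, whose $L^1$ norms are $O(1)$. So they are uniformly bounded in each of our rotation invariant norms. The angular frequency of a product is at most the sum of those of its factors.

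\subsection{Adapted function spaces}
The spaces are built on the identity
\begin{equation}\label{charge}
\partial_t|u|^2+\operatorname{div}(u^\dagger\alpha u)=2\operatorname{Re}u^\dagger\cL u .
\end{equation}
Put $\fm(u)^2=\|u\|_{L^\infty L^2}^2+\|u^\dagger\cL u\|_{L^1_{t,x}}$. Then $\fm(u)^2\le\|u(t_0)\|_2^2+3\|u^\dagger\cL u\|_{L^1_{t,x}}$.

We say that $f$ \emph{travels along} the unit vector $n$, at frequency $\lambda\ge\lambda_0$, if $f=\Pi_\theta f$ for some $\theta$ and $\widehat f$ is supported in $\{\lambda/4\le|\xi|\le4\lambda,\ |\theta\xi/|\xi|-n|\le10\rr\}$.

\begin{lem}\label{gard}
There is $\delta>0$ with the following property. Let $f$ travel along $n$ at frequency $\lambda$, and let $g(x)=\langle M(x-x_0)\rangle^{-2}$ with $M$ linear and $\|M\|\le\delta\lambda$. Then
\[
\int g^2f^\dagger(\alpha\cdot n)f\ge0.99\int g^2|f|^2 .
\]
\end{lem}

\begin{proof}
We have $\|(1-\alpha\cdot n)\Pi_\theta(\xi)\|^2=2(1-\theta n\cdot\xi/\langle\xi\rangle)$. Cutting this symbol off to the doubled sector gives $(1-\alpha\cdot n)f=k*f$, with $\|\widehat k\|_\infty\le0.03$ and $|k|\lesssim\lambda^d\langle\lambda x\rangle^{-10}$. Also $|g(x)-g(x')|\lesssim\delta\langle\lambda(x-x')\rangle^3g(x')$. Commuting $g$ with $k*$ yields
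\[
\|(1-\alpha\cdot n)gf\|_2\le(0.03+C\delta)\|gf\|_2\le0.1\|gf\|_2 .
\]
Now use $(1-\alpha\cdot n)^2=2(1-\alpha\cdot n)$.
\end{proof}

Let $k_\lambda(s)=c\lambda\langle\delta\lambda s\rangle^{-4}$ have integral one, and put
\[
\rho_{\lambda,n}[\phi](t,s)=\int k_\lambda(s-x\cdot n)|\phi(t,x)|^2dx .
\]
By Cauchy--Schwarz, any kernel with $|k|\lesssim\lambda^d\langle\lambda x\rangle^{-10}$ satisfies
\begin{equation}\label{plane}
\|k*\phi\|^2_{L^2(\{x\cdot n=s\})}\lesssim\rho_{\lambda,n}[\phi](s).
\end{equation}
Let $\mathcal A$ be the set of $w(t,s)\ge0$ on $\R^2$ which have a current $j$ with
\[
-w\le j\le w/2,\qquad\|w\|_{L^\infty_tL^1_s}+\|\partial_tw+\partial_sj\|_{L^1_{t,s}}\le1 .
\]

\begin{lem}\label{cross}
If $u$ travels along $-n$ at frequency $\lambda$, then $\rho_{\lambda,n}[u]\in2\fm(u)^2\mathcal A$. If $u$ travels along $n$, then $\iint w\,\rho_{\lambda,n}[u]\lesssim\fm(u)^2$ for all $w\in\mathcal A$.
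\end{lem}

\begin{proof}
Let $\rho=\rho_{\lambda,n}[u]$, and define $j_u$ in the same way from $u^\dagger(\alpha\cdot n)u$. Then $|j_u|\le\rho$, and by \eqref{charge} $\|\partial_t\rho+\partial_sj_u\|_1\le2\|u^\dagger\cL u\|_1$. In the first case Lemma \ref{gard} gives $j_u\le0$, which proves the claim. In the second it gives $j_u\ge0.99\rho$. Up to terms with time integral $O(\fm(u)^2)$,
\[
\frac d{dt}\iint_{s<s'}w(s)\rho(s')\,ds\,ds'=\int(wj_u-j\rho)\,ds\ge0.49\int w\rho\,ds .
\]
The double integral lies between $0$ and $\fm(u)^2$, so it remains to integrate in $t$.
\end{proof}

For admissible $Q$ with frequency $\lambda$ and direction $e$, define
\[
\|\phi\|_{E_Q}=\lambda^{-1/2}\|\phi\|_{L^4_{t,x}}+\sup_{|n-e|\le\rr,\ w\in\mathcal A}\Big(\iint w\,\rho_{\lambda,n}[\phi]\Big)^{1/2},
\]
omitting the second term if $\lambda=\lambda_0$. Then set
\[
\|F\|_{\cN}^2=\sum_\lambda\ \sup_{\lambda_Q=\lambda}\ \sup_{\|\phi\|_{E_Q}\le1}\Big(\iint|\phi||QF|\Big)^2,\qquad \|u\|_X=\|u\|_{L^\infty L^2}+\|\cL u\|_{\cN}.
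\]
By Bernstein's inequality and duality, $\|F\|_{\cN}$ controls each $QF$ in $L^1_{\rm loc}L^2$. Together with Fatou's lemma this shows that $X$ is complete.

\begin{lem}\label{lin}
Let $c_\lambda(u)=\sup_{\lambda_Q=\lambda}(\|Qu\|_{E_Q}+\fm(Qu))$. Then
\[
\|u\|_{L^\infty L^2}+\|u\|_S\lesssim\|c_\lambda(u)\|_{\ell^2}\lesssim\|u(t_0)\|_2+\|\cL u\|_{\cN}.
\]
\end{lem}

\begin{proof}
The first inequality is Littlewood--Paley theory. For the second, Fatou's lemma allows us to assume that $\cL u$ has compact time support, so that $\fm(Qu)<\infty$. Fix $Q$ and put
\[
a=\|Qu(t_0)\|_2+\sup_{\|\phi\|_{E_Q}\le1}\iint|\phi||Q\cL u| .
\]
Let $\widetilde Q$ be a slightly wider self-adjoint multiplier with $\widetilde QQ=Q$. For a test function $G$ with $\|G\|_{L^{4/3}_{t,x}}=1$, let $\phi(t)=\int_t^{\pm\infty}e^{-i(t-t')D}\widetilde QG(t')\,dt'$. By \eqref{disp}, interpolation and the Hardy--Littlewood--Sobolev inequality, $\|\phi\|_4\lesssim\lambda$. Hence $\fm(\phi)^2\lesssim\|\phi\|_4\|\widetilde QG\|_{4/3}\lesssim\lambda$, and Lemma \ref{cross} gives $\|\phi\|_{E_Q}\lesssim\lambda^{1/2}$.

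Pairing Duhamel's formula for $Qu$ with $G$, separately for $t>t_0$ and $t<t_0$, we obtain $\|Qu\|_4\lesssim\lambda^{1/2}a$. By Lemma \ref{cross} again,
\[
\|Qu\|_{E_Q}\lesssim a+\fm(Qu),\qquad\text{while}\qquad\fm(Qu)^2\lesssim a^2+a\|Qu\|_{E_Q}.
\]
So both quantities are $O(a)$. Take the supremum in $Q$ and sum the squares in $\lambda$.
\end{proof}

\subsection{Auxiliary estimates}
Both estimates of this subsection hold at a fixed time.

\begin{lem}\label{nonopp}
Let $Q$ and $Q'$ run over families of admissible multipliers with $O(1)$ members of each frequency. Let $f_Q$ and $g_{Q'}$ lie in their ranges. Then
\[
\sum_{\text{not opposed}}\Big|\int U\,\overline{f_Q}g_{Q'}\Big|\lesssim\|U\|_{H^1}\Big\|\Big(\sum\frac{|f_Q|^2}{\lambda_Q}\Big)^{1/2}\Big\|_4\Big\|\Big(\sum\frac{|g_{Q'}|^2}{\lambda_{Q'}}\Big)^{1/2}\Big\|_4 .
\]
\end{lem}

\begin{proof}
Let $\mathcal M$ be the maximal function. We claim that
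\[
\overline{f_Q}g_{Q'}=h_0+\operatorname{div}h,\qquad|h_0|+|h|\lesssim\max(\lambda,\lambda')^{-1}\mathcal Mf_Q\,\mathcal Mg_{Q'} .
\]
This is trivial if $\lambda,\lambda'\le8\lambda_0$. Otherwise there are two possibilities. If the Fourier supports are separated by $\gtrsim\max(\lambda,\lambda')$, define $h$ by the symbol $-i(\xi'-\xi)|\xi'-\xi|^{-2}\beta$. If not, then $\theta=\theta'$ and $\lambda\approx\lambda'$. Computing $D(\xi)\beta+\beta D(\xi')$ gives
\[
\Pi_\theta(\xi)\beta\Pi_\theta(\xi')=\theta\,\Pi_\theta(\xi)\frac{2+\beta\alpha\cdot(\xi'-\xi)}{\langle\xi\rangle+\langle\xi'\rangle}\Pi_\theta(\xi'),
\]
and the two terms define $h_0$ and $h$. In each case the symbols are $O(\max(\lambda,\lambda')^{-1})$ and smooth at scale $\lambda$ in $\xi$ and $\lambda'$ in $\xi'$, which proves the claim. Now integrate by parts, apply Schur's test to $(\lambda\lambda')^{1/2}/\max(\lambda,\lambda')$, and use the Fefferman--Stein inequality.
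\end{proof}

For a unit vector $n$ put $B_n(f,g)^2=\int\|f\|^2_{L^2(\{x\cdot n=s\})}\|g\|^2_{L^2(\{x\cdot n=s\})}ds$.

\begin{lem}\label{trace}
If $d=2$, then $\int|U||f||g|\lesssim\|U\|_2^{1/2}\|\nabla U\|_2^{1/2}B_n(f,g)$. If $d=3$, $|n_1-n_2|=\rr$, $B=B_{n_1}+B_{n_2}$ and $N\ge1$, then
\begin{align*}
\int|U||f||g|\lesssim{}&\log(2N)\|U\|_{H^1}B(f,g)\\
&+N^{-1}\min\{\|JU\|_{H^1}B(f,g),\ \|U\|_{H^1}B(f,Jg)\}.
\end{align*}
\end{lem}

\begin{proof}
For $d=2$, use Sobolev's inequality on each line $x\cdot n=s$.

Let $d=3$. Every $x$ is at distance $\gtrsim|x|$ from one of the axes $\R n_1$, $\R n_2$. So it suffices to integrate over $\{\operatorname{dist}(x,\R n)\ge c|x|\}$ for $n=n_1$ or $n_2$. Let $A_{\mu,k}$ be the part of this set where $2^k\le\mu|x|<2^{k+1}$. Put $U_\mu=P_\mu U$ and
\[
I_k=\sum_\mu\int_{A_{\mu,k}}|U_\mu||f||g|,\qquad \omega(s)=\sup_\mu\mu\|U_\mu\|_{L^2(\{x\cdot n=s\})}.
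\]
Then $\|\omega\|_2\lesssim\|U\|_{H^1}$, and for fixed $k$ the sets $A_{\mu,k}$ are disjoint. Bernstein's inequality in the plane gives $|U_\mu(x)|\lesssim\omega(x\cdot n)$. Hence $I_k\lesssim\|U\|_{H^1}B(f,g)$, which we use for $1\le2^k\le N^2$.

For $k<0$ we gain a factor $2^{k/2}$, because $|U_\mu|\lesssim\mu^{3/2}\|U_\mu\|_2$ and $|x\cdot n|\le2^{k+1}/\mu$ on $A_{\mu,k}$.

For $2^k>N^2$, foliate $A_{\mu,k}$ by circles $C$ about the axis, with radius $\varrho\approx2^k/\mu$ and angle $\varphi$. The trace inequality in the plane $x\cdot n=s$ and Sobolev's inequality on $C$ give
\[
\|U_\mu\|_{L^2(C)}\lesssim\mu^{-1/2}\omega(s),\qquad\|g\|_{L^\infty(C)}\lesssim\varrho^{-1/2}\big\||g|+|\partial_\varphi g|\big\|_{L^2(C)} .
\]
As $|\partial_\varphi g|\le|g|+|Jg|$, we get $I_k\lesssim2^{-k/2}\|U\|_{H^1}(B(f,g)+B(f,Jg))$. Applying Sobolev's inequality to $U_\mu$ instead gives $I_k\lesssim2^{-k/2}(\|U\|_{H^1}+\|JU\|_{H^1})B(f,g)$. Now sum in $k$.
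\end{proof}

\section{Multilinear estimates I: Two and three dimensions}\label{s4}

\subsection{Proof of Proposition \ref{est}}
Lemma \ref{lin} gives \eqref{e1}. The main claim is that
\begin{equation}\label{core}
\|U\beta v\|_{\cN}\lesssim\log(2N)\|U\|_Y\|v\|_X
\end{equation}
if $U$ or $v$ has angular frequency $\lesssim N$. For $d=2$ take $N=1$ and impose no condition.

By duality, take one admissible $Q_\lambda$ of each frequency and functions $\phi_\lambda$ with $\sum\|\phi_\lambda\|^2_{E_{Q_\lambda}}\le1$. Put $f_\lambda=Q_\lambda^*\phi_\lambda$. We must bound
\[
\sum_\lambda\sum_{Q'\in\cP}\Big|\iint U\,\overline{f_\lambda}\,Q'v\Big| .
\]
By Lemma \ref{nonopp}, the pairs that are not opposed contribute $O(\|U\|_Y\|v\|_S)$. Each $Q_\lambda$ is opposed to $O(1)$ multipliers $Q'$, and for these $Q'v$ travels along $-n$ whenever $|n-e_{Q_\lambda}|\le\rr$. So \eqref{plane}, Lemma \ref{cross} and the definition of $E_Q$ give
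\begin{equation}\label{opp}
\|B_n(f_\lambda,Q'v)\|_{L^2_t}\lesssim\|\phi_\lambda\|_{E_{Q_\lambda}}c_{\lambda'}(v).
\end{equation}
For $d=3$ we have $JQ'v=Q'Jv+Q''v$, where the components of $Q''$ are multiples of admissible multipliers with the same parameters as $Q'$. Thus \eqref{opp} applies to these terms too. Moreover, either $\|Jv\|_X\lesssim N\|v\|_X$ or $\|JU\|_Y\lesssim N\|U\|_Y$. Lemmas \ref{trace} and \ref{lin} and Cauchy--Schwarz in $\lambda$ now prove \eqref{core}.

Summing \eqref{core} over the angular pieces of $v$ or of $U$ gives \eqref{e2} for $s=0$. Since $\sum Q_0^2=\mathbb I$, we have $|\iint u^\dagger F|\lesssim\|u\|_X\|F\|_{\cN}$. Taking $F=U\beta\sH_Nv$ and the supremum over $U$, we find
\[
\|v\|_Z\lesssim\sum_N\log(2N)\|\sH_Nv\|_X\lesssim\|v\|_X^{1/2}\|v\|_{X^\sigma}^{1/2}.
\]
The second bound in \eqref{e4} follows by summing
\[
\|\overline{Qu}\,P_{\le K}v\|_{L^2H^{-1}}\lesssim_K\lambda_Q^{-1}\|Qu\|_4\|P_{\le K}v\|_4\lesssim_K\lambda_Q^{-1/2}\|u\|_X\|v\|_S .
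\]
Finally, expand a product $fg$ as $\sum_N(\sH_Nf\,\sH_{\le N}g+\sH_{<N}f\,\sH_Ng)$. The $N$th term has angular frequency $\lesssim N$. As $\sigma>0$, the norm with weight $N^\sigma$ is bounded by the weighted $\ell^2$ sum of the norms of these terms. Hence the definition of $Z$ gives \eqref{e3}, and the case $s=0$ of \eqref{e2} gives the case $s=\sigma$. \qed

\subsection{Proof of Proposition \ref{counter}}
Let $h\ge0$ be a bump function equal to $1$ on $[-1,1]$, and let $\mathbf e=\beta\mathbf e$ be a unit spinor. Put $u_\pm=e^{-itD}\Pi_\pm(f\mathbf e)$, where
\[
\widehat f(\xi)=h(|\xi-(\lambda,0)|)\quad(d=2),\qquad\widehat f(\xi)=\lambda^{-1}h(|\xi|-\lambda)\quad(d=3).
\]
For $d=3$ only harmonics of degree at most one occur. So in both cases $u_\pm$ is bounded in $L^{2,\sigma}$.

For $d=2$, Bernstein's inequality bounds $u_\pm$ in $L^4([0,1]\times\R^2)$. For $d=3$,
\[
e^{\mp it\Lambda}f(x)=c\int e^{\mp it\langle\varrho\rangle}\frac{\sin\varrho|x|}{|x|}\frac\varrho\lambda h(\varrho-\lambda)\,d\varrho .
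\]
By Hausdorff--Young its $L^4_t$ norm is $O(\min(\lambda,|x|^{-1}))$, so $\|u_\pm\|_{L^4_{t,x}}\lesssim\lambda^{1/4}$. The first assertion follows.

Let $\mathcal Z=\overline{u_-}u_+$. Then
\[
\widehat{\mathcal Z}(t,\zeta)=c\int e^{-it(\langle\xi\rangle+\langle\xi-\zeta\rangle)}\widehat f(\xi)\widehat f(\xi-\zeta)\,\mathbf e^\dagger\Pi_-(\xi-\zeta)\beta\Pi_+(\xi)\mathbf e\,d\xi .
\]
For $|\zeta|\le1/2$ the matrix element is $\frac12+O(\lambda^{-1})$ and the phase is $-2\lambda t+O(t)$. So $|\widehat{\mathcal Z}|\gtrsim1$ for such $\zeta$ and $0\le t\le c$. Pairing the integral in the proposition with $u_+(0)$ gives $\int_0^1\!\int(V*\mathcal Z)\mathcal Z^*\gtrsim1$. \qed

\section{Multilinear estimates II: An a priori bound in two dimensions}\label{s5}

We prove Proposition \ref{apriori}. Let $I=[0,t_1]$; all time integrals are over $I$. Constants $C_A$ depend on $A$, and constants $C_L$ on $A$ and $L$. Subdividing $I$ and using Lemma \ref{crit}, we have $\|\psi\|_X\le C_L$.

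We use parameters $\mu\ll R\ll K\ll1/\epsilon$, each large in terms of $A$, $L$ and its predecessors. We write $o(1)$ for quantities that such a choice makes arbitrarily small.

\subsection{The weights}
Let $\kappa=|\varphi|^2*\langle x\rangle^{-4}$, with $\varphi$ a Schwartz function chosen so that $\int\kappa=1$ and $\widehat\kappa$ is supported in the unit ball. Put
\[
\kappa_\mu=\mu^2\kappa(\mu\,\cdot),\qquad V_\mu=\kappa_\mu*V,\qquad U=\kappa_\mu*W .
\]
Divide $\{|\xi|>K\}$ into $O(1)$ sectors $\Omega$, each contained in a set $\{|\xi/|\xi|-e|\le\rr\}$. Fix $\Omega$ and $\xi\in\Omega$, and write $\lambda=|\xi|$ and $n=\xi/\lambda$.

The first weight comes from the exact current of $\psi$. Let $k(s)=\sup_{x\cdot n=s}V_\mu(x)$. Then $\int k\le\int V(sn)\,ds\lesssim1$, uniformly in $\mu$. This is the point at which the argument fails for $d=3$. Set
\[
\sa_\theta(t,x)=\int k((x-x')\cdot n)\,[\psi^\dagger(1-\theta\alpha\cdot n)\psi](t,x')\,dx' .
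\]
Since $\beta$ exchanges the eigenspaces of $\alpha\cdot n$, we have
\[
|\overline\psi\psi|^2\le\psi^\dagger(1-\alpha\cdot n)\psi\cdot\psi^\dagger(1+\alpha\cdot n)\psi,\qquad\text{so}\quad|U|^2\le\sa_+\sa_- .
\]

The second weight depends on $\Omega$ but not on $\xi$. Summing over $Q\in\cP$ with $\lambda_Q\ge K/10$ and $\theta e_Q\cdot e\le1/10$, set
\[
\sbb_\theta=C_1V_\mu*\sum|Q\psi|^2,\qquad \sj_\theta=C_1V_\mu*\sum(Q\psi)^\dagger\alpha Q\psi .
\]
An opposed pair with both frequencies $\ge K/10$ has one member in $\sbb_+$ and the other in $\sbb_-$. For a suitable absolute $C_1$, these pairs therefore contribute at most $(\sbb_+\sbb_-)^{1/2}$ to $|U|$. By Lemma \ref{nonopp} and H\"older's inequality, the other pairs contribute $\kappa_\mu*W_0$ with $\|W_0\|_{L^2_{t,x}}\lesssim_K\epsilon^2$. Let $U'$ be $U$ truncated at the levels $\pm(\sbb_+\sbb_-)^{1/2}$. Then $|U-U'|\le\kappa_\mu*|W_0|$.

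By Lemma \ref{gard}, the current of each summand differs from $e_Q$ times its density by at most $0.15$ times the density. With \eqref{charge} and Lemma \ref{lin} this gives
\begin{equation}\label{bcur}
|\sj_\theta|\le\sbb_\theta,\quad\theta\sj_\theta\cdot e\le\tfrac14\sbb_\theta,\quad\|\sbb_\theta\|_{L^\infty L^1}+\|\partial_t\sbb_\theta+\operatorname{div}\sj_\theta\|_{L^1_{t,x}}\le C_L .
\end{equation}
The same holds with $\kappa_\mu$ in place of $V_\mu$. Integrate that version over the lines $x\cdot n=s$ and use $V(x)\le V((x\cdot n)n)$. This shows that $\sbb_\theta(t,x)\le C_Lw(t,\theta x\cdot n)$ for some $w\in\mathcal A$. By Lemma \ref{cross} and \eqref{plane},
\begin{equation}\label{bflux}
\iint\sbb_\theta|u|^2\le C_L\fm(u)^2\quad\text{if $u$ travels along }\theta n .
\end{equation}

For $\tau=\tau(A,L)\le1$, to be fixed below, put $\sw_\theta=\min(\sa_\theta,\sbb_\theta/\tau)+\tau\sbb_\theta$. Then
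\[
|U'|^2\le\sw_+\sw_-,\qquad\tau\sbb_\theta\le\sw_\theta\le2\sbb_\theta/\tau .
\]
Each of the weights $h=\sa_\theta,\sbb_\theta,\sw_\theta$ is bounded and satisfies, with an absolute constant,
\begin{equation}\label{temp}
h(t,x)\lesssim\langle\mu(x-x')\rangle^4h(t,x').
\end{equation}
For a pair of spinors $y=(y_+,y_-)$ let $\|y\|_{\sw}^2=\sum_\theta\iint\sw_\theta|y_\theta|^2$, and similarly for other weights, with $0/0=0$. Let $(\cU y)_\theta=iU'\beta y_{-\theta}$. Then $\|\cU y\|_{1/\sw}\le\|y\|_{\sw}$.

\subsection{A weighted estimate}
The point of the next lemma is that its constant does not depend on $L$.

\begin{lem}\label{weighted}
Let $\chi_\theta=\Pi_\theta\chi_\theta$ have frequencies in $B(\xi,R)$, and let $\cL\chi=\cU\chi+F$. Then $\|\chi\|_{\sw}\le C_A(\|\chi(0)\|_2+\|F\|_{1/\sw})$.
\end{lem}

\begin{proof}
\emph{Step 1: the damped equation.} Put $T=\lambda^{3/2}$. Suppose that $y_\theta=\Pi_\theta y_\theta$ has frequencies in $B(\xi,2R)$, that $y(0)=0$, and that $(\cL+1/T)y=\cU y+H$. We claim that
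\begin{equation}\label{damped}
\|y\|_{\sw}\le C_A\|H\|_{1/\sw}.
\end{equation}
Let
\[
\vartheta(t,x)=\int\Big(\int_{-\infty}^{(x-x')\cdot n}k\Big)|\psi(t,x')|^2dx' .
\]
Then $0\le\vartheta\lesssim A^2$. The current of $\psi$ is exactly conserved, so $(\partial_t+\theta n\cdot\nabla)\vartheta=\theta\sa_\theta$. Put $\Phi_\theta=C_A-\theta e^{4\vartheta}\ge1$, with the same constant for both signs.

Differentiate $\sum_\theta\int\Phi_\theta|y_\theta|^2$ in time using \eqref{charge}. If the current of $y_\theta$ is replaced by $\theta n|y_\theta|^2$, the derivatives of $\Phi_\theta$ give $-4\sum\int e^{4\vartheta}\sa_\theta|y_\theta|^2$. Since $\nabla\Phi_\theta$ is parallel to $n$, the error in this replacement is at most
\[
\|\nabla\Phi_\theta\|_\infty\int y_\theta^\dagger(1-\theta\alpha\cdot n)y_\theta\lesssim_{A,\mu}R^2\lambda^{-2}\|y_\theta\|_2^2 ,
\]
which the damping absorbs because $\lambda>K$. As $U'$ is real, the constant in $\Phi_\theta$ cancels from the potential term. That term equals
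\[
4\int e^{4\vartheta}U'\operatorname{Im}(\overline{y_+}y_-)\le2\sum_\theta\int e^{4\vartheta}\sa_\theta|y_\theta|^2 .
\]
Integrating in time, we obtain $\|y\|_{\sa}^2\le C_A\|y\|_{\sw}\|H\|_{1/\sw}$.

Next, \eqref{charge} bounds $\|y_\theta\|^2_{L^\infty L^2}$ and $T^{-1}\iint|y_\theta|^2$, hence also $\fm(y_\theta)^2$, by a multiple of
\[
\iint|y_\theta|(|U'||y_{-\theta}|+|H_\theta|)\le\|y\|_{\sa}^2+\|y\|_{\sw}\|H\|_{1/\sw}.
\]
So \eqref{bflux} gives $\|y\|_{\sbb}^2\le C_L\|y\|_{\sw}\|H\|_{1/\sw}$, with $C_L\ge1$ independent of $\tau$ and $\mu$. Fix $\tau=1/C_L$. Since $\sw\le\sa+\tau\sbb$, \eqref{damped} follows.

\emph{Step 2: the effect of the damping.} Let $\widetilde P\ge0$ be a smooth frequency cutoff to $B(\xi,2R)$, equal to $1$ on $B(\xi,R)$. Put
\[
(\cG_TH)_\theta(t)=\int_0^te^{-(t-t')(iD+1/T)}\widetilde P\Pi_\theta H_\theta(t')\,dt',\qquad\cG=\cG_\infty .
\]
We claim that
\begin{equation}\label{far}
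\|(\cG-\cG_T)H\|_{\sw}\le o(1)\|H\|_{1/\sw}.
\end{equation}
We may replace $\sw$ by $\sbb$. Take $\theta=+$; for the other sign reverse $n$ and $e$. Let $\mathcal K(t,x)$ be the kernel of $e^{-it\Lambda}\widetilde P\Pi_+$. By Schur's test it suffices to prove
\begin{equation}\label{schur}
\iint_{t>0}\min(1,t/T)|\mathcal K|\,\sbb\,dx\,dt=o(1),
\end{equation}
where $\sbb(t,x)=\sbb_+(t_0\pm t,x_0\pm x)$. Each such $\sbb$ satisfies \eqref{bcur}.

Outside the cone $\mathcal C=\{|x-tn|\le t/100\}$, non-stationary phase gives $|\mathcal K|\lesssim_R\langle(t,x)\rangle^{-10}$. This region contributes $O_{L,\mu,R}(1/T)$.

To bound $\mathcal K$ in $\mathcal C$, write it as the convolution of the Schwartz kernel of $\widetilde P\Pi_+$ with
\[
\frac1{2\pi}\int e^{-it\langle\varrho\rangle}h(\varrho-\lambda)J_0(\varrho|x|)\varrho\,d\varrho ,
\]
where $h$ is a bump function equal to $1$ on $[-2R,2R]$. The Bessel function is $J_0(r)=\sum_\pm e^{\pm ir}a_\pm(r)$, with $a_\pm$ symbols of order $-1/2$. On the support of the integrand, $\partial_\varrho^2\langle\varrho\rangle\approx\lambda^{-3}$. Van der Corput's lemma, and integration by parts when $|s|\gg1$, therefore give in $\mathcal C$
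\[
|\mathcal K|\lesssim_R\Big(\frac\lambda{t\ell}\Big)^{1/2}\langle s\rangle^{-2},\qquad\ell=1+\frac t{\lambda^3},\quad s=\frac{|x|-ct}\ell,\quad c=\frac\lambda{\langle\lambda\rangle}.
\]
Hence $\min(1,t/T)|\mathcal K|\lesssim_R\lambda^{-1/4}\ell^{-1}\langle s\rangle^{-2}$. The level sets of $s$ are the cones $|x|=s+c_st$, where $c_s=c+s\lambda^{-3}\ge0.97$ if the level set meets $\mathcal C$. So $\mathcal C$ contributes at most
\[
C_R\lambda^{-1/4}\sup_s\int\!\!\int_{\{|x|=s+c_st\}\cap\mathcal C}\sbb\,d\mathcal H^1\,dt .
\]
Let $\Gamma(x)=\max\{x\cdot n':|n'|=1,\ |n'-n|\le1/50\}$. Then $\Gamma=|x|$ on $\mathcal C$, and \eqref{bcur} gives $c_s\sbb-\sj\cdot\nabla\Gamma\ge\sbb/2$. Test $\partial_t\sbb+\operatorname{div}\sj$ against $\Psi(\Gamma(x)-c_st)$, with $\Psi$ increasing from $0$ to $1$. This yields $\iint\Psi'(\Gamma-c_st)\,\sbb\le C_L$. Letting $\Psi'$ tend to the Dirac mass at $s$, we see that the supremum is at most $C_L$. Since $\lambda>K$, \eqref{schur} follows.

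\emph{Step 3: conclusion.} By \eqref{temp} and $R\ge\mu$, the operator $\widetilde P\Pi_\theta$ is bounded on $L^2(1/\sw_\theta)$ with an absolute constant. Step 1 also holds with $\cU$ replaced by $0$. Together with \eqref{far}, this gives $\|\cG H\|_{\sw}\le C_A\|H\|_{1/\sw}$. The $TT^*$ argument, applied to $\cG+\cG^*$, then shows that $\chi^0=e^{-itD}\chi(0)$ satisfies $\|\chi^0\|_{\sw}\le C_A\|\chi(0)\|_2$.

Now let $y=\cG_T\cL\chi$. Then $\chi-y=\chi^0+(\cG-\cG_T)\cL\chi$, so
\[
\|\chi-y\|_{\sw}\le C_A\|\chi(0)\|_2+o(1)(\|\chi\|_{\sw}+\|F\|_{1/\sw}).
\]
Also $y$ solves the damped equation with $H=\cU(\chi-y)+F$. Thus $\|y\|_{\sw}\le C_A(\|\chi-y\|_{\sw}+\|F\|_{1/\sw})$. Add the two bounds and absorb $o(1)\|\chi\|_{\sw}$, which is finite because $I$ is compact.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
Define $\zeta$ by $\zeta(0)=0$ and $\cL\zeta_\theta=i\Pi_\theta(W\beta\psi-U\beta\psi_{-\theta})$. Estimate the right side as in the proof of \eqref{core}. The pairs that are not opposed give $O(L\epsilon)$. The opposed pairs carry the factor $W-U$, and $\|W-U\|_{L^2_{t,x}}\lesssim L/\mu$. So Lemma \ref{trace} gives
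\[
\|\zeta\|_X\le C_L(\epsilon+\mu^{-1/2}).
\]

Let $p$ be smooth, real, even and supported in the unit ball, with $\|p\|_2=1$. Put $P^\xi=p((-i\nabla-\xi)/R)$ and $d\nu=R^{-2}d\xi$. Plancherel's theorem in $\xi$ gives the pointwise identities
\begin{equation}\label{gabor}
\int|P^\xi f|^2d\nu=p_R*|f|^2,\qquad\int\overline{P^\xi f}P^\xi g\,d\nu=p_R*(\overline fg),
\end{equation}
where $p_R=(2\pi R)^2|\check p(R\,\cdot)|^2$ has integral one.

For $\xi\in\Omega$, the pair $\chi_\theta=P^\xi(\psi-\zeta)_\theta$ solves $\cL\chi=\cU\chi+\cU P^\xi\zeta+F^1+F^2$, where
\[
F^1_\theta=i(U-U')\beta P^\xi\psi_{-\theta},\qquad F^2_\theta=iP^\xi\Pi_\theta(U\beta\psi_{-\theta})-iU\beta P^\xi\psi_{-\theta}.
\]
We claim that
\begin{equation}\label{errors}
\int_\Omega\big(\|P^\xi\zeta\|_{\sw}^2+\|F^1\|_{1/\sw}^2+\|F^2\|_{1/\sw}^2\big)d\nu=o(1).
\end{equation}

Let $\Sigma_\theta[g]=\sum|Qg|^2$, summed over those $Q\in\cP$ of sign $\theta$ whose symbol has support within $2R$ of some point of $\Omega$. These $Q$ satisfy $\lambda_Q\ge K/10$ and $|e_Q-\theta e|\le3\rr$. Since $\kappa_\mu\lesssim_\mu V_\mu$, it follows that $\kappa_\mu*\Sigma_{-\theta}[\psi]\lesssim_\mu\sbb_\theta$. With $q_R=R^2\langle Rx\rangle^{-20}$ we have
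\begin{equation}\label{pw}
\begin{aligned}
\int_\Omega|P^\xi g_\theta|^2d\nu&\lesssim q_R*\Sigma_\theta[g],\\
\int_\Omega|F^2_\theta|^2d\nu&\lesssim(\mu/R)^2(\kappa_\mu*|W|)^2\,q_R*\Sigma_{-\theta}[\psi].
\end{aligned}
\end{equation}
To see this, work on one dyadic shell of $\Omega$ at a time. Only $O(1)$ multipliers $Q$ matter there, because $U$ has frequencies at most $\mu$. The first bound is then \eqref{gabor}. For the second, let $f$ be the relevant part of $\psi_{-\theta}$. From $\Pi_\theta\beta=\beta\Pi_{-\theta}+\theta\Lambda^{-1}$ we get
\[
-iF^2_\theta=[P^\xi,U]\beta f+P^\xi\big([\Pi_\theta,U]\beta f+\theta U\Lambda^{-1}f\big).
\]
Here $\Pi_\theta$ and $\lambda\Lambda^{-1}$ may be cut off to frequencies $\approx\lambda\ge R$, so that their kernels are $O(\lambda^2\langle\lambda x\rangle^{-100})$. Moreover
\[
|U(x)-U(x')|\lesssim\mu|x-x'|\langle\mu(x-x')\rangle^4(\kappa_\mu*|W|)(x),
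\]
and $[P^\xi,U]g(x)=P^\xi((U-U(x))g)(x)$. So \eqref{gabor} gives the second bound as well.

If $h$ satisfies \eqref{temp} with exponent $12$, then $q_R*h\lesssim h\lesssim\kappa_\mu*h$. Hence, for $\Sigma\ge0$,
\[
\int h\,(q_R*\Sigma)\lesssim\int h\,\Sigma\lesssim\int h\,(\kappa_\mu*\Sigma).
\]
Apply this to \eqref{pw} with $h$ equal in turn to $\sbb_\theta$, $(\kappa_\mu*|W_0|)^2/\sbb_\theta$ and $(\kappa_\mu*|W|)^2/\sbb_\theta$, using \eqref{bflux} in the first case. The left side of \eqref{errors} is then at most
\[
\tau^{-1}\big(C_L\|\zeta\|_X^2+C_\mu\|W_0\|_2^2+C_\mu L^2R^{-2}\big)=o(1).
\]

Lemma \ref{weighted}, \eqref{gabor} and \eqref{errors} now give $\int_\Omega\|P^\xi\psi\|_{\sw}^2d\nu\le C_A$. On the other hand,
\begin{align*}
\|W\|_Y^2\approx\iint W\overline\psi\psi&=2\operatorname{Re}\iint(p_R*U)\overline{\psi_+}\psi_-+o(1)\\
&=2\operatorname{Re}\int_{|\xi|>K}\Big(\iint U\,\overline{P^\xi\psi_+}P^\xi\psi_-\Big)d\nu+o(1).
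\end{align*}
The first error is estimated as $\zeta$ was, since $\|W-p_R*U\|_2\lesssim L/\mu$. The second line is \eqref{gabor}, and the range $|\xi|\le K$ contributes $O_K(L\epsilon^2)$ by H\"older's inequality. Writing $U=U'+(U-U')$, we bound the inner integral by $\|P^\xi\psi\|_{\sw}(\|P^\xi\psi\|_{\sw}+\|F^1\|_{1/\sw})$. Summing over the sectors $\Omega$ gives $\|W\|_Y\le C_A$. \qed

\section{Majorana condition: Proof of Theorem \ref{maj}}\label{s6}

Let $\mathsf Cu=z\gamma^2u^*$. In both dimensions $\gamma^2(\gamma^\mu)^*=-\gamma^\mu\gamma^2$. So $\mathsf C$ is an antilinear pointwise isometry which anticommutes with $D$ and $\beta$ and commutes with rotations. It reverses the sign of an admissible multiplier and keeps its direction, so it preserves $X^\sigma$.

Since $W$ is real, both functions $\psi\pm\mathsf C\psi$ solve $\cL u=iW\beta u$. Also $\overline{\mathsf C\psi}\,\mathsf C\psi=-\overline\psi\psi$, so
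\[
2W=\operatorname{Re}W(\psi+\mathsf C\psi,\psi-\mathsf C\psi).
\]
On any compact $I\ni0$ with $\|W\|_{Y^\sigma(I)}\le c_0$, Lemma \ref{crit}, \eqref{e3} and \eqref{e4} give $\|W\|_{Y^\sigma(I)}\lesssim\mathtt aA$. For small $\mathtt a$ this is less than $c_0/2$. By continuity the bound holds on the whole lifespan, and Lemma \ref{crit} gives global existence and scattering. \qed

\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001).
\bibitem{CH1} T. Candy and S. Herr, \emph{Conditional large data scattering results for the Dirac--Klein--Gordon system}, arXiv:1709.09556.
\bibitem{CH2} T. Candy and S. Herr, \emph{On the Majorana condition for nonlinear Dirac systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1707--1717.
\bibitem{CHL} Y. Cho, S. Hong and K. Lee, \emph{Conditional large-data global well-posedness of Dirac equation with Hartree-type nonlinearity}, arXiv:2203.16938.
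\bibitem{CHL0} Y. Cho, S. Hong and K. Lee, \emph{Scattering and non-scattering of the Hartree-type nonlinear Dirac system at critical regularity}, arXiv:2106.01633.
\bibitem{CL} Y. Cho and K. Lee, \emph{Small data scattering of Dirac equations with Yukawa type potentials in $L^2_x(\R^2)$}, arXiv:2107.11932.
\bibitem{DFS} P. D'Ancona, D. Foschi and S. Selberg, \emph{Null structure and almost optimal local regularity for the Dirac--Klein--Gordon system}, J. Eur. Math. Soc. 9 (2007).
\bibitem{GS} V. Georgiev and B. Shakarov, \emph{Global $H^s$, $s>0$ large data solutions of 2D Dirac equation with Hartree type interaction}, arXiv:2005.06853.
\bibitem{GPW} Z. Guo, L. Peng and B. Wang, \emph{Decay estimates for a class of wave equations}, J. Funct. Anal. 254 (2008).
\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions}, arXiv:2404.09970.
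\bibitem{K} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966).
\bibitem{Li} J.-Y. Li, \emph{Spinorial div-curl structure and bilinear null-form estimates for Dirac equations}, arXiv:2608.00477.
\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, arXiv:0712.4076.
\bibitem{T} A. Tesfahun, \emph{Small data scattering for cubic Dirac equation with Hartree type nonlinearity in $\R^{1+3}$}, SIAM J. Math. Anal. 52 (2020), 2969--3003.
\bibitem{Y} C. Yang, \emph{Scattering results for Dirac Hartree-type equations with small initial data}, Commun. Pure Appl. Anal. 18 (2019), 1711--1734.
\bibitem{Z} Y. Zhang, \emph{Global solution to a cubic nonlinear Dirac equation in $1+1$ dimensions}, arXiv:1304.1989.
\end{thebibliography}

\end{document}
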